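\documentclass[preprint,showkeys,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Absorbing and active phases of the conserved sandpile with a variable height restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conserved Oslo sandpile with limiting heights two and three has an absorbing-state phase transition, previously seen only in mean-field theory and simulation. In one dimension, activity dies out at every density below $3/4$. In each dimension $d\ge2$, it dies out at low density and persists on an interval of densities below two, where absorbing configurations exist. On that interval a periodic system stays active for a time exponential in its volume. The model is not abelian, and the proofs use neither a reordering of topplings nor monotonicity. Persistence below density two in one dimension remains open.
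\end{abstract}

\keywords{SOC, absorbing-state phase transition, rigorous bounds}

\maketitle

\section{Introduction}

Self-organized criticality (SOC) in driven sandpiles \cite{btw} is usually explained through their conserved counterparts, in which the particle density controls a transition between a frozen and an active phase \cite{dmvz}. The main stochastic examples are the Manna \cite{manna} and Oslo \cite{oslo} models. For the latter, large simulations give precise critical exponents in one dimension \cite{gdm}.

Restricted sandpiles, in which a full site refuses incoming particles, were introduced in Ref.~\cite{dto}. De Carvalho, Caparica and Dickman \cite{ccd} defined a restricted Oslo model. They found a critical density $\zeta_c=1$ in the one-site approximation for $d=1,2$, and estimated $\zeta_c=1.6400(2)$ by simulation for $d=1$. Neither method proves that there is a transition.

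Proofs exist for the unrestricted, abelian Manna model. Its critical density is positive \cite{rs,st}, and at least $1/2$ on the line \cite{pr}. It is below one, the largest density of a frozen configuration, on the line \cite{hhrr} and in every dimension \cite{cft}. These proofs rely on the freedom to perform topplings in any order. A height restriction removes that freedom, because the success of a transfer depends on whether its target has already toppled. Among conserved models with exclusion, the facilitated exclusion process is well understood on the line \cite{bess}; see Refs.~\cite{ess,kls} for higher dimensions. We know of no previous proof of a nontrivial transition in a restricted Manna or Oslo sandpile.

Here we give such a proof for the model of Ref.~\cite{ccd}. In one dimension we exponentiate the integrated current, as G\"artner did for the exclusion process \cite{gartner}. Related multiplicative observables are used for the abelian Manna model in Ref.~\cite{cksu}. For $d\ge2$ we use a Peierls argument. Union bounds over final states are familiar from abelian models \cite{fg}. In our setting one must also sum over the times at which different regions freeze, and the main task is to control that sum.

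Section II defines the model and states the results. Section III treats one dimension, Section IV treats higher dimensions, and Section V contains our conclusions.

\section{Model}

Each site $x$ of $\mathbb Z^d$, or of the torus of side $L$, has a limiting height $c_x\in\{2,3\}$ and holds $z_x\le c_x$ particles. It is \emph{active} if $z_x=c_x$. Every site has a Poisson clock of rate one, and \emph{topples} if its clock rings while it is active. Two of its particles then choose nearest neighbors, independently and uniformly, and try to move there one after the other. A move onto an active site is rejected. If the toppling site loses a particle, its limiting height is redrawn by a fair coin. We count a toppling even when both moves are rejected.

Initially the $c_x$ are independent fair coins. On the torus, following Ref.~\cite{ccd}, we insert $N=\zeta L^d$ particles one by one at random sites that are not yet full. On $\mathbb Z^d$ we take $z_x=\min(n_x,c_x)$ and set $\zeta=\mathbb E z_0$. Here the $n_x$ are i.i.d.\ nonnegative integers of any law, independent of the $c_x$. The process is built from the clocks in the standard way \cite{harris}. In particular, its law in a bounded space-time window is the limit of the laws of finite systems, and $\mathbb Ez_0$ is conserved.

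The limiting height plays no role while $z_x\le1$, so we postpone each coin toss until the site holds two particles. This gives a Markov process with five states per site,
\[
0,\qquad 1,\qquad B=(2|3),\qquad A_2=(2|2),\qquad A_3=(3|3),
\]
where $(z|c)$ lists the height and the limiting height. Whenever the height of a site changes to two, the site becomes $B$ or $A_2$ by a fresh fair coin. Sites in state $0$ or $1$ are called \emph{holes}. All conditioning below refers to the history of this process.

The order parameter $\rho(t)$ is the probability that the origin is active at time $t$. The system \emph{fixates} if every site topples finitely often. Almost sure fixation implies $\rho(t)\to0$. Since monotonicity in $\zeta$ is not known, we use two thresholds. Let $\zeta_-$ be the largest number such that fixation is almost sure whenever $\zeta<\zeta_-$. Let $\zeta_+$ be the smallest number such that $\inf_t\rho(t)>0$ whenever $\zeta>\zeta_+$. As $\rho\ge\zeta-2$, we have $0\le\zeta_-\le\zeta_+\le2$. Configurations without active sites exist at all densities up to two.

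\begin{theorem}
Let $d=1$. The system fixates almost surely from every initial configuration whose upper density on each half-line is less than $3/4$. Hence $\zeta_-\ge3/4$.
\end{theorem}

\begin{theorem}
Let $d\ge2$. Then $0<\zeta_-\le\zeta_+<2$. More precisely, there are $\varepsilon,c>0$, depending only on $d$, with the following properties.

(a) If $\zeta<\varepsilon$, the system on $\mathbb Z^d$ fixates almost surely.

(b) If $\zeta\ge2-\varepsilon$, then $\rho(t)\ge\varepsilon/2$ for all $t$, and almost surely every site topples infinitely often.

(c) On the torus, let $2-\varepsilon\le\zeta<2$ and let $L$ be large. With probability at least $1-e^{-cL^d}$, the fraction of active sites is at least $\varepsilon/2$, and the system is not absorbed, at all times up to $e^{cL^d}$.
\end{theorem}

\section{Particle currents}

In this section $d=1$. Define $h_x(t)$ by $h_0(0)=0$ and $h_x-h_{x-1}=z_x$, with $h_x$ falling by one when a particle moves from $x$ to $x+1$ and rising by one at the reverse move. Put
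\[
W_x=2^{3x/4-h_x},\qquad\text{so that}\qquad W_x=\kappa\,2^{-z_x}W_{x-1},\quad \kappa=2^{3/4}<1.682 .
\]
Give site $x$ a factor $g_x$ according to its state,
\[
g(0)=g(1)=1,\qquad g(B)=0.72,\qquad g(A_2)=1.28,\qquad g(A_3)=0.32,
\]
and let $\Phi_n=\sum_{x\le n}g_xW_x$. The average of $g(B)$ and $g(A_2)$ is one, so a site that has just lost particles has mean factor one.

Suppose first that there are finitely many particles. Consider a maximal interval $[i,j]$ of active sites. Its topplings affect only the terms with $x=i-1,i,j,j+1$. We bound its contribution to the drift of each.

\emph{The left neighbor.} Site $i$ aims one particle at $i-1$ with probability $1/2$, and two with probability $1/4$. Each accepted particle halves $W_{i-1}$. The drift is therefore $-\gamma W_{i-1}$, where $\gamma$ depends on the state of $i-1$:
\begin{align*}
\gamma(0)&=\tfrac34-\tfrac14-\tfrac1{16}=0.4375,\\
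\gamma(1)&=\tfrac34-\tfrac14-\tfrac18\left(\tfrac{1.28}2+\tfrac{0.32}4\right)=0.41,\\
\gamma(B)&=\tfrac34\left(0.72-\tfrac{0.32}2\right)=0.42 .
\end{align*}

\emph{The right neighbor.} Here $W_{j+1}$ is unchanged. Receiving one or two particles does not increase the mean of $g$ for any of the states $0,1,B$. The drift is at most zero.

\emph{The interval, when $i=j$.} The site always loses a particle. If $\nu$ particles move right, then $\mathbb E2^\nu\le9/4$. The drift is at most $(9/4-g_i)W_i$. This equals $0.2425\,\kappa W_{i-1}$ for $A_2$ and $0.24125\,\kappa W_{i-1}$ for $A_3$. Both are below $0.408\,W_{i-1}$.

\emph{The interval, when $i<j$.} Term $j$ changes only if $\nu\ge1$, so its drift is at most $\mathbb E[2^\nu;\nu\ge1]\,W_j\le2W_j\le\kappa W_i/2$. Term $i$ has drift $\frac34(1-g_i)W_i$. If $i$ is in state $A_2$ this is negative, and $\kappa W_i/2<0.36\,W_{i-1}$. If $i$ is in state $A_3$, the two bounds sum to $(0.51+\kappa/2)(\kappa/8)W_{i-1}<0.29\,W_{i-1}$.

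Thus an interval with $i\le n+1$ contributes at most $-0.002\,W_{i-1}$ to the drift of $\Phi_n$, even if the cutoff at $n$ omits some of its terms. The other intervals contribute nothing. If $n\in[i,j]$, then $W_{i-1}\ge W_n$. Hence $\Phi_n$ is a nonnegative supermartingale, and
\begin{equation}\label{oned}
\mathbb E\int_0^\infty W_n\mathbf 1\{n\text{ active}\}\,dt\le500\,\Phi_n(0),\qquad
\mathbb P\Big(\sup_tW_n>b\Big)\le\frac{\Phi_n(0)}{0.32\,b}.
\end{equation}

Now take a configuration as in Theorem 1 and delete the particles outside $[-k,k]$. The density assumption on the left half-line bounds $\Phi_n(0)$ uniformly in $k$. Letting $k\to\infty$, first on bounded time intervals, shows that for the full configuration both the integral in Eq.~(\ref{oned}) and $\sup_tW_n$ are almost surely finite.

In particular, the net number of particles carried from $n$ to $n+1$ is bounded above in time. By reflection it is also bounded below, so $\inf_tW_n>0$. Site $n$ is therefore active for a finite total time, and it topples finitely often. This proves Theorem 1.

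\section{Peierls argument}

Let $d\ge2$. We treat both phases together, using two meanings of the word \emph{defect}. A defect of the first kind is an occupied site. A defect of the second kind is a site not in state $B$. Active sites are defects of both kinds. We fix either kind and show that the dynamics is very unlikely to remove the defects from most of the lattice.

We work on the torus and count time in \emph{steps}, one for each ring of a clock. Distances are measured in the maximum norm.

The following notion replaces independence. An event has \emph{weight at most $p$ on a set $U$ of sites} if there is a nonnegative supermartingale that starts at a value at most $p$, changes only at rings in $U$, and reaches a value at least $1$ on the event. Such an event has probability at most $p$. Weights add under countable unions. They also multiply under intersections, provided the sets $U$ are disjoint. To see this, stop each supermartingale when it reaches $1$. At most one of them changes at each step, so their product is a supermartingale.

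We first limit the number of topplings near a site that does not topple.

\begin{lemma}\label{clock}
There is $C=C(d)\ge2$ with the following property. Let $\sigma$ be a stopping time, $\ell\ge1$, $|x-y|\le\ell$ and $k\ge e^{C\ell}$. The event that, after $\sigma$, site $x$ topples $k$ times before $y$ topples has weight at most $e^{-\sqrt k}$ on the sites within distance one of a shortest lattice path from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $N_u$ count the topplings of $u$ after $\sigma$, and let $u,v$ be nearest neighbors. The quantity $G_v=z_v-z_v(\sigma)+3N_v$ never decreases. When $u$ is active, $N_u$ increases with probability $L^{-d}$, while $G_v$ increases with probability at least $L^{-d}/2d$. Indeed, either $v$ is active and can topple, or it can accept a particle from $u$.

For $s,s'\ge0$ we have $e^{s-s'}-1\le(e^s-1)+(e^{-s'}-1)$. Also $e^{1/8d}-1\le(1-e^{-1})/2d$. It follows that
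\begin{equation}\label{bond}
\exp\left(\frac{N_u}{8d}-G_v\right)
\end{equation}
is a supermartingale. So the event that $N_u\ge8d(3N_v+3+2\sqrt k)$ at some step has weight at most $e^{-2\sqrt k}$.

If this happens on none of the at most $d\ell$ bonds of the path, then $N_y=0$ implies $N_x\le(25d)^{d\ell}(3+2\sqrt k)$. For large $C$ this is less than $k$, and $d\ell e^{-2\sqrt k}\le e^{-\sqrt k}$.
\end{proof}

Next we show that defects are unlikely to retreat from a given place. Put $r=8d^2$, and call the cube of radius $r$ about $x$ its \emph{core}. Let $a$ be a large integer and $\sigma$ a stopping time. Define $\Pi(x,\sigma)$ as the event that, for some steps $\sigma\le s\le s'$, the core of $x$ is free of defects throughout $[\sigma,s']$, there is a defect within distance $r+1$ of $x$ at step $s$, and there is none within distance $a$ at step $s'$.

\begin{lemma}\label{probe}
There is $\theta=\theta(d)>0$ such that, for all large $a$, the event $\Pi(x,\sigma)$ has weight at most $e^{-\theta a/2}$ on the cube of radius $a+1$ about $x$.
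\end{lemma}

\begin{proof}
Move the center to the origin. Let $f(x)=\sum_i\phi(x_i)$, where $\phi(s)=|s|$ for $|s|\ge r$ and $\phi(s)=(s^2+r^2)/2r$ otherwise. For $x$ outside the core and a neighbor $y$, write $\xi(y)=f(y)-f(x)\in[-1,1]$. Along each axis the two values of $\xi$ have a sum in $[0,1/r]$. Along at least one axis they are $-1$ and $1$. Fix such an axis, and let $x^*$ be the neighbor on it with $\xi=-1$.

We follow a \emph{tag} carried by defects. We give it a value that is a supermartingale as long as the core is free of defects.

\emph{First kind.} The tag is an occupied site $x$, with value $e^{\theta f(x)}$. When $x$ topples, both targets are occupied afterwards, and we move the tag to the one with smaller $f$. For independent target increments $\xi_1,\xi_2$,
\[
\mathbb E\min(\xi_1,\xi_2)=\mathbb E\xi_1-\tfrac12\mathbb E|\xi_1-\xi_2|\le\frac1{2r}-\frac1{2d^2}<0 .
\]
The value is thus a supermartingale for small $\theta$.

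\emph{Second kind.} Define $\omega$ by $1+\omega=e^\theta(1+\omega/2)$. For small $\theta$ we have $\omega=2\theta+O(\theta^2)$ and $\omega\ge e^\theta-1$. The tag is either an active site $x$, with value $e^{\theta f(x)}$, or a nonempty set $X$ of holes, with value
\[
e^{\theta\max_Xf}\,\big(1+\omega\,\pi(X)\big).
\]
Here $\pi(X)=2^{-|X|}$ if $|X|\ge2$. For a single hole in state $1$ or $0$, $\pi$ equals respectively
\[
p_1=\frac{2d-1}{4d-1},\qquad p_0=\frac{(4d-2)p_1+1/2}{4d-1},\qquad\text{so that } p_1<p_0<\tfrac12 .
\]

Suppose that $y$ topples, and that $X$ consists of holes and possibly $y$ itself. To \emph{watch} $X$ means to choose the new tag as follows. If a site of $X$ is active afterwards, tag it. Otherwise tag the set of holes in $X$, if there are any. If all of $X$ has become $B$, tag $y$ when it is a defect, and otherwise tag an active neighbor of $y$. Such a neighbor exists, since $y$ can become $B$ only if one of its moves is rejected. We claim that, given the two targets,
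\begin{equation}\label{watch}
\mathbb E[\text{new value}]\le e^{\theta F}\big(1+\omega\,2^{-|X|}\big),\qquad F=\max\nolimits_Xf .
\end{equation}

Assign to each site of $X$ the factor $0$, $1/2$ or $1$ according as it ends up active, a hole, or $B$. Let $Y$ be the product of the factors. Becoming $B$ requires a fresh coin whose other outcome makes the site active, so $\mathbb EY\le2^{-|X|}$. Unless all of $X$ becomes $B$, the new value is at most $e^{\theta F}(1+\omega Y)$.

If all of $X$ becomes $B$ and $y\in X$, the new value is at most $e^{\theta(F+1)}\le e^{\theta F}(1+\omega)$. If instead $y\notin X$, then $f(y)\le F+1$, and $y$ either is a hole or tosses its own coin. The mean new value is then at most
\[
e^{\theta(F+1)}\max\{1+\omega/2,\ (1+e^\theta)/2\}=e^{\theta F}(1+\omega).
\]
This proves Eq.~(\ref{watch}).

When $X$ is a single hole, use the factors $p_0,p_1$ in place of $1/2$, and average over the targets too. A site that is hit is hit twice with probability $1/(4d-1)$, so the definitions of $p_0$ and $p_1$ keep the mean factor constant. Equation (\ref{watch}) then holds with $\pi(X)$ in place of $2^{-|X|}$. When the tag is a set of holes, we watch that set at every toppling, and its mean value does not increase.

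It remains to treat the toppling of a tagged active site $x$. If $x^*$ is active, we tag it. If $x^*$ is a hole, we watch $\{x^*\}$. The mean value is then multiplied by at most $e^{-\theta}(1+\omega p_0)$, which is below one for small $\theta$.

Suppose that $x^*$ is in state $B$. With probability $(4d-1)/4d^2$ it is hit and becomes active, and we tag it. Otherwise the first target $y_1$ is uniform among the other $2d-1$ neighbors. On each of the other $d-1$ axes, call the neighbor with smaller $\xi$ \emph{inner} and the opposite one \emph{outer}, breaking ties arbitrarily. Inner neighbors have $\xi\le1/2r$, and outer neighbors have $\xi\ge0$. Let $k$ be the number of inner holes, and let $X_0$ consist of these holes and $x$. Call an axis \emph{free} if its inner neighbor is not a hole.

In each of the following cases the mean value is multiplied by at most $1+\theta(\mu+1/2r)+O(\theta^2)$, with $\mu$ as stated.
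\begin{enumerate}
\item If $y_1$ is one of the $2k+1$ possible targets not on a free axis, watch $X_0$. Then $\mu=2^{-k}$.
\item If $y_1$ is on a free axis and is not a hole, it is active afterwards, and we tag it. Then $\mu=\xi(y_1)$.
\item List the outer holes on free axes by increasing $\xi$. If $y_1$ is the $j$th, watch $X_0$ together with the first $j$ of them. Then $\mu=\xi(y_1)+2^{-k-j}$.
\end{enumerate}
The sum of $\mu$ over the $2d-1$ choices of $y_1$ is at most
\[
(2k+2)2^{-k}+\frac{d-1}r\le2+\frac{d-1}r .
\]
Altogether, the coefficient of $\theta$ in the mean multiplier is at most
\[
-\frac{4d-1}{4d^2}+\frac{(2d-1)^2}{4d^2}\cdot\frac2{2d-1}+\frac1r=-\frac1{8d^2}.
\]
The $O(\theta^2)$ terms are uniform, so the value is a supermartingale for small $\theta$.

For either kind, start the tag at the first step from $\sigma$ on at which a defect lies within distance $r+1$, and place it on that defect. Its value is then bounded by a constant $C_0(d)$. Stop when the core contains a defect or when $f>a$ somewhere on the tag. Until then the value changes only at rings within distance $a+1$. On $\Pi$ it reaches $e^{\theta a}$, because $f(x)\ge|x|$. After normalization this gives weight at most $C_0e^{-\theta a}$.
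\end{proof}

Lemma \ref{probe} gives a cost linear in the size of a region. This is not enough, since Lemma \ref{clock} allows exponentially many attempts, at a larger exponential rate. We obtain a superlinear cost from a deterministic fact about level sets. For a function $S$ on a graph, say that a number $s$ \emph{cuts} the edge $\{u,w\}$ if $S(u)\le s<S(w)$.

\begin{lemma}\label{grid}
For every integer $K\ge1$ there is an even $n$ with the following property. For every injective real function $S$ on the $n\times n$ grid there are vertices $v_0,\dots,v_j$ with increasing values, $S(v_0)$ being the $(n^2/2)$th smallest value of $S$, such that
\begin{equation}\label{cuts}
|E|\ge K\Big(n+\sum_{i=1}^j\delta_i\Big).
\end{equation}
Here $E$ is the set of edges cut by at least one $S(v_i)$, and $\delta_i$ is the distance from $v_i$ to $\{S\le S(v_{i-1})\}$.
\end{lemma}

\begin{proof}
Set
\begin{gather*}
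q=12K,\qquad \alpha=\frac1{12(q+1)},\qquad \beta=\frac{4K}\alpha,\\
H=\frac{8Kq\beta}\alpha,\qquad \Gamma=10\beta H,\qquad n=32q\,\Gamma^{q+1}.
\end{gather*}
Take a longest increasing list that starts at $v_0$ and satisfies $|E|\ge2K\sum\delta_i$. If $|E|\ge2Kn$ we are done. We assume $|E|<2Kn$ and lengthen the list.

The \emph{level} of a vertex $v$ is the number of indices $i$ with $S(v_i)<S(v)$. An edge is in $E$ exactly when its ends have different levels. Inserting a new vertex of positive level into the list increases $\sum\delta_i$ by at most its distance to a vertex of lower level.

\emph{Rows.} The indicator of level zero at a uniform vertex has variance $1/4$. By the Efron--Stein inequality \cite{es}, this is at most the mean variance within rows plus the mean variance within columns. We may assume that the former is at least $1/8$. Then at least $n/3$ rows have variance at least $1/16$. Each of these has at least $n/16$ vertices of level zero and at least $n/16$ of positive level. Fewer than $n/6$ rows contain $q$ or more edges of $E$. Discarding them leaves at least $n/6$ rows, each made of at most $q$ maximal \emph{runs} of constant level.

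For each such row there is $k\in\{0,\dots,q\}$ such that no run has length in $(\Gamma^k,\Gamma^{k+1}]$. Call runs longer than $\Gamma^{k+1}$ \emph{long}. The row has a long run of level zero and a long run of positive level. So it has two long runs of different levels with no long run between them.

After a reflection if necessary, at least $\alpha n$ rows share the same $k$ and have the higher of these two runs on the right. Call these rows \emph{good}, and put $g=\Gamma^k$. The left endpoint of each higher run is within distance $qg$ of the lower run.

\emph{Bands.} Divide the grid into horizontal bands of height $h=Hg$. The bands that contain more than $\beta h$ edges of $E$ cover fewer than $\alpha n/2$ rows. Hence some band has at most $\beta h$ edges of $E$ and at least $\alpha h/2$ good rows. Call a column of this band \emph{clean} if its level is constant. At most $\beta h$ columns are not clean. The level changes at most $\beta$ times between consecutive clean columns, since each change uses $h$ edges of $E$.

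In a good row, the last $\beta h+1$ positions of the lower run meet a clean column, and so do the first $\beta h+1$ positions of the higher run. So one of the changes begins within distance $2\beta h$ of the endpoint. We can therefore choose $\alpha h/2\beta=4Kqg$ good rows whose endpoints are all within $2\beta h$ of one column $b$. Their higher runs are longer than $10\beta h$. They all cross the columns in $(b+2\beta h,\,b+8\beta h]$, of which at least $h$ are clean.

\emph{The new vertex.} Among the chosen endpoints, let $v$ have the $(2Kqg)$th smallest value. Pair the endpoints having $S\le S(v)$ with those having $S>S(v)$. Join each pair by a path along its two rows and one of the clean columns just found, using a different column for each pair. These $2Kqg$ paths are edge-disjoint and avoid $E$, and each has an edge cut by $S(v)$. Thus $v$ is new. Inserting it increases $|E|$ by at least $2Kqg$ and $\sum\delta_i$ by at most $qg$, a contradiction.
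\end{proof}

A \emph{block} $Q$ is a cube of side $R=3na$. At its center, in a coordinate plane, place an $n\times n$ grid of spacing $a$. Let $P$ be the square of lattice sites spanned by the grid. We say that $Q$ is \emph{cleared} at step $t$ if it contains no defect then, although $P$ contained one earlier.

In that case, for $x\in P$, let $S(x)\ge0$ be the first step from which the core of $x$ stays free of defects through step $t$. Three facts follow from the definitions.
\begin{enumerate}
\item[(i)] Site $x$ does not topple in $(S(x),t]$.
\item[(ii)] If $S(x)>0$, then step $S(x)$ is a toppling within distance $r+1$ of $x$.
\item[(iii)] If $x,x'\in P$ are neighbors and $S(x)\le\sigma<S(x')$, then $\Pi(x,\sigma)$ occurs, with $s=S(x')-1$ and $s'=t$.
\end{enumerate}
Call the cleared block \emph{rooted} if $S>0$ throughout $P$. By (ii), $S$ is then injective on the grid when $a$ is large. The \emph{root} is the step $S(v_0)$ of Lemma \ref{grid}.

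\begin{lemma}\label{block}
Given $\Lambda$, one can choose $n$ so that the following holds for all large $a$. For every stopping time $\sigma$, the event that $Q$ is cleared at some step with root $\sigma$ has weight at most $e^{-\Lambda R}$ on $Q$.
\end{lemma}

\begin{proof}
Take $K\ge\max(128C,200\Lambda)/\theta$, and take $n$ from Lemma \ref{grid}. On the event, apply that lemma and put $\sigma_i=S(v_i)$, so that $\sigma_0=\sigma$. By (ii), for $i\ge1$ the step $\sigma_i$ is the $k_i$th toppling after $\sigma_{i-1}$ of a site $x_i$ near $v_i$, for some $k_i$. By (i), some grid site $y_i$ within distance $2a\delta_i$ of $x_i$ does not topple in $(\sigma_{i-1},\sigma_i]$.

By (iii), each edge of $E$, viewed as a segment of length $a$, contains a site $x$ for which one of the events $\Pi(x,\sigma_i)$ occurs. Sort the edges by direction and by grid position modulo $4$. One of the $32$ classes supplies at least $|E|/32$ such sites, and their cubes of radius $a+1$ are disjoint.

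Record all these data except the counts $k_i$. For fixed $n$, the number of possible records is polynomial in $a$. Once the record and the counts are fixed, the $\sigma_i$ are stopping times.

First consider counts with $k_i\le e^{2Ca\delta_i}$ for all $i$. By Lemma \ref{probe} and Eq.~(\ref{cuts}), their total weight for one record is at most
\[
\exp\Big(2Ca\sum\delta_i-\frac{\theta a|E|}{64}\Big)\le e^{-\theta KR/192}.
\]

Otherwise there is a first $i$ with $k_i>e^{2Ca\delta_i}$. The earlier counts can be chosen in $e^{O(a)}$ ways. For each choice, Lemma \ref{clock} gives weight at most $\exp(-e^{Ca})$. All sets of sites used lie in $Q$. Summing over records proves the claim for large $a$.
\end{proof}

Now place $m=M^d$ disjoint blocks in a cubic array on the torus, where $M=\lfloor L/R\rfloor$.

\begin{lemma}\label{peierls}
One can choose $n$ and $a$, depending only on $d$, so that for every initial state and every integer $T$,
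\[
\mathbb P(\text{at some step }t\le T\text{ at least }m/2\text{ blocks are cleared})\le(T+1)e^{-m}.
\]
\end{lemma}

\begin{proof}
If a cleared block is not rooted, then $S$ vanishes on part of $P$ but not on all of it. By (iii), some $\Pi(x,0)$ with $x\in P$ occurs. This has weight at most $|P|e^{-\theta a/2}$ on the block. For large $a$, the probability that it happens in at least $m/4$ blocks is at most $2^m(|P|e^{-\theta a/2})^{m/4}\le e^{-m}$.

Suppose instead that at least $m/4$ blocks are rooted at step $t$. For each of them let $\sigma_Q$ be its root, $x_Q$ the site that topples at that step, and $y_Q$ its grid site $v_0$. The roots are distinct. Give each rooted block, except the earliest, a \emph{parent}, namely a nearest rooted block with an earlier root. Let $D_Q$ be the distance to the parent in the array $\{1,\dots,M\}^d$.

The blocks with $D_Q\ge s$ are at least $s$ apart from each other, so there are at most $(2M/s)^d$ of them. Since $d\ge2$,
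\begin{equation}\label{tree}
\sum_QD_Q\le2^dm\sum_{s=1}^Ms^{-d}\le2^{d+1}m .
\end{equation}

The step $\sigma_Q$ is the $k_Q$th toppling of $x_Q$ after the parent's root, for some $k_Q$. By (i), the parent's site $y$ does not topple in the meantime, and it lies within distance $2RD_Q$ of $x_Q$.

A \emph{code} lists the rooted blocks, their parents, the sites $x_Q$ and $y_Q$, the earliest root, and the counts $k_Q$. A fixed code defines every $\sigma_Q$ as a stopping time. By Lemma \ref{block}, it is realized with probability at most $e^{-\Lambda Rm/4}$.

We need a second bound for large counts. Call $Q$ \emph{excessive} if $b_Q=\ln k_Q>2CRD_Q$. Lemma \ref{clock} then supplies an event of weight at most $e^{-\sqrt{k_Q}}$ on the cube of radius $b_Q$ about $x_Q$. Select disjoint cubes greedily in order of decreasing radius, as in Vitali's covering lemma. Every cube meets a selected cube at least as large. A selected cube of radius $b$ accounts in this way for at most $(4b+1)^d$ blocks. For large $R$ we get
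\[
\sum_{\rm excessive}b_Q\le\sum_{\rm selected}(4b_Q+1)^d\,b_Q\le\frac14\sum_{\rm selected}\sqrt{k_Q}.
\]
So the code also has probability at most $\prod_{\rm excessive}k_Q^{-4}$. The geometric mean of the two bounds is
\begin{equation}\label{code}
e^{-\Lambda Rm/8}\prod_{\rm excessive}k_Q^{-2}.
\end{equation}

We sum this over codes. The sum over the counts contributes at most $\prod_Q(e^{2CRD_Q}+1)$, which is $e^{O(Rm)}$ by Eq.~(\ref{tree}). There are at most $T$ choices of the earliest root, $2^m$ choices of blocks, and $R^{2dm}$ choices of sites. The parents are specified by displacement vectors whose lengths obey Eq.~(\ref{tree}). They can be chosen in at most $e^{2^{d+1}m}\big(\sum_{v\in\mathbb Z^d}e^{-|v|}\big)^m$ ways.

The sum of (\ref{code}) is therefore at most $T\exp[(C'-\Lambda/8)Rm]$, where $C'$ depends only on $d$. Choose $\Lambda=8(C'+1)$, then $n$, and finally $a$.
\end{proof}

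\begin{proof}[Proof of Theorem 2]
Fix $n$ and a large $a$ that work for both kinds of defect, and put $\varepsilon=1/[8(2R)^d]$.

Run the torus from the i.i.d.\ initial law for a fixed real time $t$. With probability tending to one as $L\to\infty$, at most $L^{d+1}$ steps occur. Every block has the same probability of being cleared. Lemma \ref{peierls} and the limit $L\to\infty$ give, on $\mathbb Z^d$,
\begin{equation}\label{infinite}
\mathbb P(Q\text{ has a defect at time }t)\ge\mathbb P(P\text{ has had a defect by time }t)-\tfrac12 .
\end{equation}

The process (\ref{bond}) is also a nonnegative supermartingale on $\mathbb Z^d$ in continuous time, so it is almost surely bounded. Hence, if one site topples finitely often, its neighbors do too. By ergodicity, either the system fixates almost surely, or almost surely every site topples infinitely often.

In the second case, apply Eq.~(\ref{infinite}) to defects of the first kind. Its right side tends to $1/2$, while its left side is at most $\zeta R^d$. So $\zeta\ge1/(2R^d)>\varepsilon$, which proves (a).

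For the rest we use defects of the second kind. Each hole contributes at least $1$ to $\sum_x(2-z_x)$. The only negative contributions are $-1$ from each site in state $A_3$. The density of holes is thus at most $2-\zeta+\rho$, and
\begin{equation}\label{balance}
\text{density of defects}\le2-\zeta+2\rho .
\end{equation}
This holds in expectation on $\mathbb Z^d$, and for each configuration on the torus.

Any $s$ given sites all start in state $B$ with probability at most $2^{-s}$. The right side of Eq.~(\ref{infinite}) is therefore at least $1/4$, and the density of defects is at least $1/(4R^d)\ge2\varepsilon$. Equation (\ref{balance}) gives $\rho(t)\ge\varepsilon/2$. This rules out fixation and proves (b).

On the torus, the probability that more than $m/4$ of the squares $P$ start without a defect is at most $2^m2^{-|P|m/4}\le e^{-m}$. Apply Lemma \ref{peierls} with $T=\lceil e^{m/2}\rceil$. Outside an event of probability $O(e^{-m/2})$, at least $m/4\ge2\varepsilon L^d$ blocks contain a defect at every step up to $T$. By Eq.~(\ref{balance}), the active fraction is then at least $\varepsilon/2$. Since $\zeta<2$, not every site is active, so particles can still move. By Markov's inequality, the number of steps up to time $e^{m/4}$ exceeds $T$ with probability at most $L^de^{-m/4}$. This proves (c).
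\end{proof}

The proof of (a) does not use the randomness of the limiting heights. It therefore also applies to the restricted Manna model of Ref.~\cite{dto} with independent toppling, in which $c_x\equiv2$.

Table~\ref{tab} places our bounds beside earlier results. For $d\ge2$, both thresholds lie strictly inside the range of densities at which frozen configurations exist. This is the statement previously proved for the abelian Manna model.

\begin{table}
\caption{Critical densities of conserved stochastic sandpiles. Configurations without active sites exist up to density one in the Manna model, and up to density two in the restricted Oslo model.}\label{tab}
\begin{tabular}{llll}
\hline\hline
Model & Method & $d=1$ & $d\ge2$\\ \hline
Abelian Manna \cite{st,pr,hhrr,cft} & proof & $1/2\le\zeta_c<1$ & $0<\zeta_c<1$\\
Restricted Oslo \cite{ccd} & mean field & $1$ & $1$ (for $d=2$)\\
Restricted Oslo \cite{ccd} & simulation & $1.6400(2)$ & none\\
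Restricted Oslo, this work & proof & $3/4\le\zeta_-\le\zeta_+\le2$ & $0<\zeta_-\le\zeta_+<2$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

The restricted Oslo sandpile has an absorbing phase in every dimension, and on the line this phase contains all densities below $3/4$. For $d\ge2$ it also has an active phase at densities below two, with an order parameter bounded away from zero and a survival time at least exponential in the volume.

We have not proved that $\zeta_+<2$ for $d=1$. There the sum in Eq.~(\ref{tree}) diverges logarithmically, and Lemma \ref{grid} is unavailable. Our bounds do not sharpen the numerical estimate $1.6400(2)$, and the constant $\varepsilon$ is extremely small. The equality $\zeta_-=\zeta_+$, the continuity of the transition, and its universality class remain without proof.

\end{document}
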